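\documentclass[aps,prd,nofootinbib,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks[1]
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{The minimal $e$-fold cost of primordial black holes from Higgs inflation with noncanonical kinetic term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A peak in the noncanonical kinetic term allows the Higgs inflaton to produce primordial black holes (PBHs) and scalar induced gravitational waves, but in existing models it adds about 20 $e$-folds and thereby restricts the potential. We determine how many extra $e$-folds $\Delta N$ are needed. We work at leading order in the slow-roll parameters of the underlying model and treat the kinetic function $1+G$ exactly. Over all wavenumbers and all shapes with $0\le G\le h$, the largest enhancement of the power spectrum is $\exp[\gamma(h)\Delta N+\mathcal O(1)]$, where the explicit exponent $\gamma(h)$ rises from 3 to 6. The exponent is attained by a resonant comb for finite $h$ and by a top hat for $h\to\infty$. Higgs inflation then reaches the published peak amplitudes with 3.0--3.2 extra $e$-folds instead of 22. We also derive a sharp nonlinear bound on the curvature perturbation in the $\delta N$ formalism, which limits the non-Gaussian PBH abundance at given $\Delta N$.
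\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Large density perturbations that reenter the horizon during radiation domination can collapse into primordial black holes (PBHs) \cite{Hawking,CarrHawking}, which are candidates for dark matter. The same perturbations source scalar induced gravitational waves (SIGWs) \cite{Ananda,Baumann}. A sizable PBH abundance needs a curvature power spectrum near $10^{-2}$, whereas the cosmic microwave background (CMB) gives $A_s\approx2.1\times10^{-9}$ \cite{Planck}. Inflation must therefore amplify the spectrum by about $10^7$ on small scales.

In K/G inflation this is done by a peak $G(\phi)$ in the kinetic term \cite{Lin2020}. The peak also slows the inflaton, and in the published models it prolongs inflation by about 20 $e$-folds. Only 30--40 $e$-folds of ordinary slow roll remain, which excludes many potentials. This is the potential-restriction problem. Yi {\it et al.} addressed it with a second kinetic function \cite{Yi1,Yi2}. Lin {\it et al.} \cite{Lin2021} used a nonminimal coupling to flatten the Higgs potential, and found viable models with 63--64 $e$-folds in total. Both approaches accept the delay and adapt the rest of the model to it. A similar difficulty occurs for canonical fields. Allegrini {\it et al.} \cite{Allegrini} stressed that standard reheating allows only about 55 $e$-folds, and found numerically that narrower features reduce the excess.

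It is natural to ask for the least delay that can give a prescribed enhancement. General constraints are known on the violation of slow roll \cite{Motohashi}, on superhorizon growth \cite{Cheng}, on the slope and width of the peak \cite{Byrnes,InomataLuo}, and on the field excursion \cite{Kinney}. It is also well known that $T$ $e$-folds of ultra-slow roll amplify the power by roughly $e^{6T}$ \cite{Byrnes,PiWang,Kinney}. These results do not answer the question, because modes can also grow by parametric resonance inside the horizon \cite{CaiRes1,CaiRes2}. In that case the inflaton keeps moving, and the delay can be much shorter than the feature. To our knowledge, no bound in terms of the delay has been given that covers all shapes and all wavenumbers.

In this paper we prove such a bound and show that its exponent is optimal for every maximal height of $G$. We use amplitude--phase (Pr\"ufer) variables and a two-valued coefficient locked to the phase. This idea comes from the sharp bounds on embedded eigenvalues of Schr\"odinger operators \cite{Atkinson,Liu}. The new difficulty here is that the inflaton velocity responds to $G$ and can become arbitrarily small. Our top-hat example is the kinetic version of the piecewise linear potentials of Refs.~\cite{Starobinsky,Ivanov,PiWang}, and what is new about it is its optimality.

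Section~\ref{sec:2} derives the maximal enhancement at given delay. Section~\ref{sec:3} applies it to PBHs and SIGWs from Higgs inflation. Non-Gaussianity is treated in Sec.~\ref{sec:4}, and Sec.~\ref{sec:5} contains our conclusions. Three longer proofs are given in the appendices. We set $8\pi G_N=1$.

\section{K/G inflation and its $e$-fold cost}\label{sec:2}

\subsection{Review of K/G inflation}

Consider the Jordan frame Lagrangian $\frac12\Omega(\phi)\tilde R-\frac12\omega(\phi)(\partial\phi)^2-V(\phi)$. In the Einstein frame,
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac R2-\frac W2(\partial\phi)^2-U\right],\qquad
W=\frac{3\Omega_\phi^2}{2\Omega^2}+\frac\omega\Omega,\qquad U=\frac V{\Omega^2}.
\end{equation}
We write $W=W_0(\phi)[1+G(\phi)]$, where $G=0$ defines a slow-roll reference model with $U_\phi>0$. We assume that $G$ is nonnegative, bounded and piecewise continuous, and that it vanishes outside a finite interval. It may have any number of peaks.

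Let $N=\ln a$ and $\Pi=\sqrt W\,|d\phi/dN|=\sqrt{2\epsilon_1}$, where $\epsilon_1=-\dot H/H^2$. Let $\Pi_0(\phi)$ be the value of $\Pi$ on the attractor of the reference model, and define
\begin{equation}
s=(1+G)^{-1/2},\qquad p=\Pi/\Pi_0,\qquad 1+\delta=\frac{U_\phi}{\sqrt{W_0}\,U\Pi_0}.
\end{equation}
The field equation is $d\Pi/dN=(3-\epsilon_1)[s(1+\delta)\Pi_0-\Pi]$, and $d\phi/dN$ is $sp$ times its reference value. Hence, exactly,
\begin{equation}
\frac{dp}{dN}=(3-\epsilon_1)(s-p)+3s\delta(1-p^2).
\end{equation}
The field starts on the attractor, $p=1$, so $p\le1$ at all times. Both $\epsilon_1=p^2\Pi_0^2/2$ and $\delta$ are therefore slow-roll suppressed, whatever $G$ is. From now on we neglect them and take $H$ and $\Pi_0$ to be constant across the feature. No approximation is made in $G$. Then
\begin{equation}\label{bg}
\frac{dp}{dN}=3(s-p).
\end{equation}
If $G\le h$, both $s$ and $p$ lie in $[s_0,1]$, where $s_0=(1+h)^{-1/2}$. Since $\phi(N)$ is monotonic, choosing $G(\phi)$ is equivalent to choosing $s(N)$.

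We call the number of $e$-folds that $G$ adds to inflation its cost,
\begin{equation}\label{cost}
\Delta N=\int(1-sp)\,dN=\int(1-p^2)\,dN .
\end{equation}
The second form follows from $sp=p^2+\frac16dp^2/dN$ and $p(\pm\infty)=1$.

\subsection{The enhancement of the power spectrum}

Let $x=k/(aH)$ and let a prime denote $d/d\ln x=-d/dN$, so that $p'=3(p-s)$. The linear curvature perturbation obeys
\begin{equation}
(p^2x^{-3}\zeta_k')'+p^2x^{-1}\zeta_k=0 .
\end{equation}
Before the feature we normalize the Bunch--Davies mode as $\zeta_k=(1-ix)e^{ix}$. The ratio of the final spectrum to the reference spectrum $\mathcal P_0$ is then
\begin{equation}
\E(k)=\mathcal P_\zeta(k)/\mathcal P_0=|\zeta_k(x\to0)|^2 .
\end{equation}

This ratio can be read off from one real solution. Let $g$ be the solution with $g\simeq x^3/3$ as $x\to0$, and put $v=pg/x$ and $u=pg'/x^2$. Then
\begin{equation}\label{uv}
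u'=-bu-xv,\qquad v'=bv+xu,\qquad b=2-\frac{3s}p,
\end{equation}
with $u\simeq x$ and $v\simeq x^2/3$ at small $x$. The Wronskian $p^2x^{-3}(\zeta_kg'-g\zeta_k')$ is constant. It tends to $\zeta_k(0)$ as $x\to0$, and it equals $e^{ix}(u/x-v-iu)$ before the feature. Thus
\begin{equation}\label{Edef}
\E=u^2+(v-u/x)^2\quad\text{before the feature},\qquad \E=\lim_{x\to\infty}(u^2+v^2).
\end{equation}
In polar form, $u+iv=e^{\rho/2+i\theta}$, the system becomes
\begin{equation}\label{polar}
\rho'=-2b\cos2\theta,\qquad \theta'=x+b\sin2\theta .
\end{equation}

Where $s$ is constant we have $b'-b+b^2=2$, so $d^2v/dx^2+(1-2/x^2)v=0$. The solutions are
\begin{equation}
j(x)=\frac{\sin x}x-\cos x,\qquad n(x)=\frac{\cos x}x+\sin x,
\end{equation}
and $v=j$ after the feature. No derivative of $s$ occurs in Eqs.~\eqref{bg} and \eqref{uv}. Steps in $s(N)$ can therefore be smoothed with an arbitrarily small change of $\Delta N$ and of $\E$ at fixed $k$.

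\subsection{The maximal enhancement at given cost}\label{sec:max}

Let $\E_{\max}(\Delta N,h)$ be the supremum of $\E(k)$ over all $k$ and all functions $0\le G\le h$ whose cost is at most $\Delta N$. The value $h=\infty$ means that the height is unrestricted. Our main result is that for every $0<h\le\infty$ there is a finite constant $C_h$, depending only on $h$, such that
\begin{equation}\label{main}
\big|\ln\E_{\max}(\Delta N,h)-\gamma(h)\,\Delta N\big|\le C_h\qquad\text{for all }\Delta N\ge0,
\end{equation}
where
\begin{equation}\label{gamma}
\gamma(h)=\sup_{0<\alpha<1}\frac{6\sin\pi\alpha}{\pi(1-\alpha)\,p_\alpha(1+p_\alpha)},\qquad p_\alpha=s_0+(1-s_0)\alpha .
\end{equation}
The exponent increases with $h$ and tends to 3 as $h\to0$. It is about $3.3$, $4.5$ and $5.6$ for $h=3$, $10^2$ and $10^4$. For $s_0=0$, Euler's product gives
\begin{equation}
\frac{\sin\pi\alpha}{\pi\alpha(1-\alpha^2)}=\prod_{l\ge2}\left(1-\frac{\alpha^2}{l^2}\right),
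\end{equation}
so $\gamma(\infty)=6$. The least cost of an enhancement $\E$ is therefore $\frac16\ln\E+\mathcal O(1)$.

We first prove the upper bound for finite $h$. In this argument all constants depend only on $h$. For $x\le1$, the variable $X=pu/x$ satisfies
\begin{equation}
\frac{dX}{dx}=-\frac{p^2g}{x^2},\qquad \frac{dg}{dx}=\frac{x^2X}{p^2},\qquad X(0)=1 .
\end{equation}
Hence $|g|\le x^3\sup_{[0,x]}|X|/(3s_0^2)$, and Gr\"onwall's inequality gives $|X|\le e^{x^2/(6s_0^2)}$. So $\rho$ is bounded above at $x=1$.

For $x\ge1$, define $\alpha(p)$ by $p=p_\alpha$, and write $y_+=\max(y,0)$. For every real $y$,
\begin{equation}\label{bang}
(s-p)y=(s-s_0)y-(p-s_0)y\le(1-s_0)(y_+-\alpha y).
\end{equation}
Take $y=\cos2\theta-\cos\pi\alpha$. The average of $y_+-\alpha y$ over $\theta$ is then $\sin(\pi\alpha)/\pi$. Since $\rho'=2\cos2\theta+6(s-p)p^{-1}\cos2\theta$, we obtain
\begin{equation}\label{avg}
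\rho'\le\Gamma(p)-2\cos(\pi\alpha)\frac{p'}p+m(\theta,p),\qquad
\Gamma(p)=\frac{6(1-s_0)\sin\pi\alpha}{\pi p}.
\end{equation}
Here $m$ is Lipschitz, $\pi$-periodic in $\theta$, and has zero mean in $\theta$.

The second term in Eq.~\eqref{avg} is the derivative of a bounded function of $p$. For the third, put $M=\int_0^\theta m\,d\theta$. Equation~\eqref{polar} gives $m=(M/x)'+\mathcal O(1/x)$, because $b$ and $p'$ are bounded. Both terms thus have bounded integrals over $\ln x$. Finally, $\Gamma(p)\le\gamma(h)(1-p^2)$ by Eq.~\eqref{gamma}. Integrating and using Eq.~\eqref{cost}, we find $\ln\E\le\gamma(h)\Delta N+C_h$.

Equality in Eq.~\eqref{bang} holds when $G$ switches between $0$ and $h$ in step with the phase of the mode. Appendix~\ref{app:comb} shows that such a comb attains $\gamma(h)$. Thus, in linear theory, a small height does not limit the enhancement, and at most doubles its asymptotic cost.

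The constants above diverge as $h\to\infty$, because $b$ is unbounded when the inflaton nearly stops. Appendix~\ref{app:uniform} gives a different proof of the upper bound that is uniform in $h$. The matching lower bound is obtained in the next subsection.

We have not optimized the constants $C_h$. For use at finite $\E$, Appendix~\ref{app:explicit} proves a fully explicit bound with a larger exponent,
\begin{equation}\label{explicit}
\E(k)\le\frac{80}3\exp\left(\frac{128}{15}\Delta N\right),
\end{equation}
again for all $k$ and all $G\ge0$.

\subsection{The top-hat kinetic function}

Reference~\cite{Lin2021} used $G=h/[1+(|\phi-\phi_c|/c)^q]$ with $q=1$ and $6/5$. In the limit $q\to\infty$ this becomes a top hat of half-width $c$. Suppose that the inflaton crosses it in $T$ $e$-folds. By Eqs.~\eqref{bg} and \eqref{cost}, the exit velocity, the width and the cost are
\begin{align}
p_e&=s_0+(1-s_0)e^{-3T},\qquad
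2c=\frac{s_0\Pi_0}{\sqrt{W_0}}\left(s_0T+\frac{1-p_e}3\right),\label{width}\\
\Delta N&=(1-s_0^2)T+\tfrac13(1-s_0)(1-p_e).\label{hatcost}
\end{align}

Let $x_s$ and $x_e=x_se^{-T}$ be the values of $x$ at entry and exit. Since $u$ and $v$ are continuous and $dv/dx=u+bv/x$, the slope of $v$ jumps by $3(1-s_0)j(x_e)/(p_ex_e)$ at $x_e$. The Wronskian of $n$ and $j$ is 1, so inside the top hat $v=Aj-Bn$, with
\begin{equation}
A=1+\frac{3(1-s_0)j(x_e)n(x_e)}{p_ex_e},\qquad B=\frac{3(1-s_0)j(x_e)^2}{p_ex_e}.
\end{equation}
The full spectrum follows from Eq.~\eqref{Edef}:
\begin{equation}\label{hat}
\begin{gathered}
\E=u_s^2+(v_s-u_s/x_s)^2,\qquad v_s=Aj(x_s)-Bn(x_s),\\
u_s=A\sin x_s-B\cos x_s-3(1-s_0)v_s/x_s .
\end{gathered}
\end{equation}

Take $x_s=\pi$, let $h\to\infty$, and let $T$ be large. Then $A\simeq e^{3T}$, $B=\mathcal O(1)$ and $\Delta N\simeq T+1/3$. Therefore
\begin{equation}\label{hatlaw}
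\E\simeq\left(1+\frac{15}{\pi^2}+\frac9{\pi^4}\right)e^{6\Delta N-2},\qquad
\Delta N\simeq\frac16\ln\E+0.17 .
\end{equation}
The bracket is the peak factor $2.61$ found by Pi and Wang \cite{PiWang}. Equation~\eqref{hatlaw} proves the lower bound in Eq.~\eqref{main} for $h=\infty$.

For $h\to\infty$, $T=2.52$ and $x_s=\pi$, Eqs.~\eqref{hatcost}--\eqref{hat} give $A=1969$, $B=10.2$, $\E=1.01\times10^7$ and $\Delta N=2.853$. Together with Eq.~\eqref{explicit}, this confines the minimal cost over all shapes to
\begin{equation}\label{window}
1.50\le\Delta N_{\min}(\E=10^7)\le2.86 .
\end{equation}
A height like that of Ref.~\cite{Lin2021} does almost as well. For $h=10^8$ and $T=2.6$ we find $\E=1.05\times10^7$ and $\Delta N=2.93$.

\section{Primordial black holes and scalar induced gravitational waves}\label{sec:3}

We now take the Higgs potential $V=\lambda\phi^4$ with $\Omega=1+\xi\phi^2$. Suppose that the pivot scale $k_*=0.05\,{\rm Mpc}^{-1}$ leaves the horizon $N_*$ $e$-folds before the end of inflation, well ahead of the feature. The CMB observables are then those of the reference model at $N_0=N_*-\Delta N$.

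Model A is the reference model of Ref.~\cite{Lin2021}, with $W_0=1$ and $\xi=100$. Here $\Pi_0\simeq4/(\xi\phi^3)$ and $N_0\simeq\xi\phi^4/16$, so
\begin{equation}
\mathcal P_0\propto N_0^{3/2},\qquad n_s\simeq1-\frac3{2N_0},\qquad r\simeq\frac2{\sqrt\xi\,N_0^{3/2}} .
\end{equation}
The models H1 and H2 of that paper have $\phi_*=1.6$ and $N_*=63$. This means $N_0\approx41$ and $\Delta N\approx22$.

Model B is standard Higgs inflation \cite{Bezrukov}, for which $\omega=1$ when $G=0$. The peak corresponds to $\omega=1+\Omega W_0G\ge1$, and
\begin{equation}
\mathcal P_0\simeq\frac{\lambda N_0^2}{18\pi^2\xi^2},\qquad n_s\simeq1-\frac2{N_0},\qquad r\simeq\frac{12}{N_0^2}.
\end{equation}
With $N_*=55$, a cost of 22 $e$-folds would give $n_s\approx0.939$ and exclude this model.

To compare with Ref.~\cite{Lin2021}, we require the same peak scales and amplitudes as H1 and H2. The top hat begins $\ln[k_{\rm peak}/(\pi k_*)]$ $e$-folds after the pivot scale exits. This fixes $\mathcal P_0$ at the feature, and Eq.~\eqref{hatlaw} then gives the cost. The results are listed in Table~\ref{tab}.

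\begin{table}[htp]
\centering
\renewcommand\tabcolsep{6pt}
\begin{tabular}{ccccccc}
\hline
Model&$k_{\rm peak}/{\rm Mpc}^{-1}$&$\mathcal P_{\zeta({\rm peak})}$&$\E$&$\Delta N$&$n_s$&$r$\\
\hline
A&$2.84\times10^5$&0.036&$2.8\times10^7$&3.0&0.971&0.0005\\
A&$4\times10^{12}$&0.0258&$4.8\times10^7$&3.1&0.971&0.0005\\
B&$2.84\times10^5$&0.036&$3.3\times10^7$&3.1&0.961&0.004\\
B&$4\times10^{12}$&0.0258&$7.5\times10^7$&3.2&0.961&0.004\\
\hline
\end{tabular}
\caption{Higgs inflation with a high top hat and $N_*=55$, evaluated from the leading-order formulas in the text.}
\label{tab}
\end{table}

The cost falls by a factor of seven, and all four cases fit within 55 $e$-folds. The top hat lowers $n_s$ by only about $0.002$. Model B agrees with the Planck value $n_s=0.9649\pm0.0042$ \cite{Planck}. Model A lies about one standard deviation from the value $0.9743\pm0.0034$ obtained with ACT data \cite{ACT}. Both satisfy $r<0.036$ \cite{BK}. Since Sec.~\ref{sec:2} did not use the form of the potential, the same construction works for any slow-roll model that fits the CMB at $N_0\approx N_*-3$.

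The PBH mass \cite{Di} and the SIGW frequency are
\begin{equation}
M\simeq3.68\left(\frac{g_*}{10.75}\right)^{-1/6}\left(\frac{k}{10^6\,{\rm Mpc}^{-1}}\right)^{-2}M_\odot,\qquad
f\simeq1.55\times10^{-15}\frac{k}{{\rm Mpc}^{-1}}\ {\rm Hz},
\end{equation}
where $g_*$ counts the relativistic degrees of freedom. The first scale in Table~\ref{tab} corresponds to a few tens of solar masses and $f\approx4\times10^{-10}$ Hz. The second corresponds to $M\sim10^{-13}M_\odot$ and $f\approx6$ mHz.

The cost also limits the SIGW signal. For Gaussian perturbations, $\Omega_{\rm GW}$ during radiation domination is a quadratic functional of $\mathcal P_\zeta$ with a nonnegative kernel. It equals $0.8222\,\mathcal P_\zeta^2$ for a flat spectrum \cite{Kohri}. Hence
\begin{equation}
\Omega_{\rm GW}\le0.823\,\mathcal P_0^2\,\E_{\max}^2\le{\rm const}\times\mathcal P_0^2\,e^{12\Delta N}.
\end{equation}
The top hat attains this exponent, since near its peak Eq.~\eqref{hat} tends to $e^{6\Delta N}$ times a fixed function of $x_s$.

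\section{Primordial non-Gaussianity}\label{sec:4}

PBHs form from rare fluctuations, so a heavy non-Gaussian tail might seem to offer a much lower cost. We examine this in the $\delta N$ formalism \cite{SasakiStewart,Lyth}. A superhorizon patch is displaced in field space at some time, with its velocity unchanged, and then follows Eq.~\eqref{bg}. In this setting the optimization over $G$ can be solved exactly.

\subsection{The nonlinear bound on the curvature perturbation}

Let $\varphi$ be the canonical field in units of $\Pi_0$, oriented so that $d\varphi/dN=p$. Define the decreasing function $\mathcal C$ and the number $p_\star\in(0,1]$ by
\begin{equation}
\mathcal C(z)=\tfrac13(1-z-\ln z),\qquad \mathcal C(p_\star)=\Delta N .
\end{equation}
We will show that for every $G\ge0$, a displacement $\varphi\to\varphi-w$ with $0\le w<p_\star/3$ gives
\begin{equation}\label{nl}
\zeta(w)\le w-\frac13\ln\left(1-\frac{3w}{p_\star}\right).
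\end{equation}

Let $\mathcal N(\varphi,p_0)$ be the number of $e$-folds from the state $(\varphi,p_0)$ at $N=0$ to a fixed field value far beyond the feature. Linearizing $dp/d\varphi=3s/p-3$ gives $\delta p=\delta p_0\,p_0e^{-3N}/p$ at fixed $\varphi$. We insert this in $\mathcal N=\int d\varphi/p$ and use $d\mathcal N/dN=-1$ to get
\begin{equation}\label{dN}
\frac{\partial\mathcal N}{\partial p_0}=-p_0J,\qquad
-\frac{\partial\mathcal N}{\partial\varphi}=\frac1{p_0}+3[p_0-s(\varphi)]J,\qquad
J=\int_0^\infty\frac{e^{-3N}}{p^2}\,dN .
\end{equation}

To bound $J$, note that $d(pe^{3N})/dN=3se^{3N}$ and $d\ln p/dN\ge-3(1-s)$. These imply $pe^{3N}\ge p_0$ and $p\ge p_0\exp[-3\int_0^N(1-s)\,dN]$. With $\Sigma=\int_0^\infty(1-s)\,dN$, we find
\begin{equation}\label{J}
3\int_0^\infty\frac{s\,e^{-3N}}{p^2}\,dN=\frac1{p_0},\qquad
3\int_0^\infty\frac{(1-s)e^{-3N}}{p^2}\,dN\le\frac{e^{3\Sigma}-1}{p_0^2}.
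\end{equation}
Adding these relations and using Eq.~\eqref{dN} gives
\begin{equation}\label{slope}
-\frac{\partial\mathcal N}{\partial\varphi}\le1+\frac1{F(0)},\qquad
F(N)=p\,\exp\left[-3\int_N^\infty(1-s)\,dN\right].
\end{equation}

Next we relate $F(0)$ to the remaining cost $D_r=\int_0^\infty(1-sp)\,dN$. We have $F(\infty)=1$ and $dF/dN=3s(1-p)F/p\le3s(1-p)$. Thus $1-F(0)\le3(D_r-\Sigma)$, which is the same as
\begin{equation}\label{CF}
\mathcal C(F(0))\le D_r-\tfrac13\ln p_0 .
\end{equation}
On the background the right-hand side is at most $\Delta N$. Indeed $-d\ln p/dN\le3(1-sp)$, so the cost already incurred is at least $-\frac13\ln p_0$. Moreover $\mathcal N=D_r+\int s\,d\varphi$, so displacing the patch raises $D_r$ by at most $\zeta$. For the patch, Eq.~\eqref{CF} therefore gives $\mathcal C(F(0))\le\Delta N+\zeta(w)$.

Now define $z(w)$ by $\mathcal C(z)=\Delta N+\zeta(w)$, so that $F(0)\ge z$. Equation~\eqref{slope} becomes $d\zeta/dw\le1+1/z=-3\,d\mathcal C/dz$, or $dz/dw\ge-3$. Hence $z\ge p_\star-3w$, which is Eq.~\eqref{nl}.

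The bound is sharp for every $\Delta N$. For the top hat with $h\to\infty$, Eq.~\eqref{hatcost} reads $\Delta N=\mathcal C(p_e)$. A displacement within the top hat changes $p_e$ to $p_e-3w$, so Eq.~\eqref{nl} becomes an equality. Its right-hand side is the known logarithm of ultra-slow roll with a sharp exit, which has $f_{\rm NL}=5/2$ for $p_\star\ll1$ \cite{CaiNG,Biagetti,PiSasaki}. We have shown that no kinetic function of the same cost exceeds it.

\subsection{The bound on the PBH abundance}

Suppose that $G$ has a single peak. Then a forward displacement, $w<0$, gives $\zeta<0$. To see this, note that ahead of the top of the peak $s\le p_0$, since the background velocity is a weighted average of earlier values of $s$. Beyond the top $s$ only increases, and Eq.~\eqref{J} gives $3sJ\le1/p_0$. In both cases $\partial\mathcal N/\partial\varphi<0$ by Eq.~\eqref{dN}.

Consequently $\zeta$ can exceed a threshold $\zeta_c>0$ only if $w>w_c$, where $w_c$ makes the right-hand side of Eq.~\eqref{nl} equal to $\zeta_c$. If $w$ is Gaussian with variance $\sigma_w^2$, the fraction of such patches obeys
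\begin{equation}
\beta\le\frac12\,{\rm erfc}\left(\frac{w_c}{\sqrt2\,\sigma_w}\right),\qquad
w_c=\frac{p_\star}3\left[1-e^{-3(\zeta_c-w_c)}\right].
\end{equation}

As an illustration, take $\sigma_w^2=A_s$ and use $\zeta_c=1$ as a simple collapse criterion. Then $\beta\ge10^{-15}$ requires $w_c\lesssim7.94\,\sigma_w$. This gives $p_\star\lesssim1.15\times10^{-3}$, or $\Delta N>2.58$. Under these assumptions, non-Gaussianity leaves the required cost close to the three $e$-folds found above.

\section{Conclusions}\label{sec:5}

We have determined how the enhancement in K/G inflation is limited by the number of extra $e$-folds. For kinetic functions with $0\le G\le h$, the maximum over all shapes and wavenumbers is $\exp[\gamma(h)\Delta N+\mathcal O(1)]$, with $\gamma(h)$ given by Eq.~\eqref{gamma}. A resonant comb attains this exponent at finite height. At unrestricted height the exponent is 6, and no combination of resonance and ultra-slow roll can increase it. In the $\delta N$ formalism, the high top hat is exactly optimal at the nonlinear level.

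The 20 $e$-folds behind the potential-restriction problem are thus a property of the peak shapes used so far. A top hat gives the same peak amplitudes with about three. Standard Higgs inflation can then produce PBHs and SIGWs within 55 $e$-folds, with a shift in $n_s$ of about $0.002$.

These results hold at leading order in the slow-roll parameters of the reference model. They do not cover $G<0$, which can accelerate the inflaton as a downward step does \cite{InomataStep}. At $\E=10^7$ we have located the minimal cost only within the interval~\eqref{window}. By Eq.~\eqref{width}, the width of the top hat must still be tuned to a relative accuracy of order $p_e$. We have also not included loops, backreaction or quantum diffusion, which may restrict very sharp edges and long combs.

\appendix

\section{The resonant comb}\label{app:comb}

Here we prove the lower bound in Eq.~\eqref{main} for finite $h$. The function in Eq.~\eqref{gamma} vanishes as $\alpha\to0$ and approaches 3 from above as $\alpha\to1$. Its maximum is therefore attained at an interior point $\alpha$, which we fix. Write $\Gamma=\Gamma(p_\alpha)=\gamma(h)(1-p_\alpha^2)$.

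For $x_1<x<x_2$, choose $s=1$ when $x$ is within $\pi\alpha/2$ of an odd multiple of $\pi/2$, and $s=s_0$ otherwise. Set $s=1$ outside this range. Inside it, an integration by parts gives
\begin{equation}
p(x)=3x^3\int_x^\infty\frac{s(y)}{y^4}\,dy=p_\alpha+\mathcal O(\eta),\qquad \eta=\frac1x+\frac{x^3}{x_2^3}.
\end{equation}
For $x<x_1$ we have $1-p\propto x^3$. Hence
\begin{equation}
\Delta N=(1-p_\alpha^2)\ln(x_2/x_1)+\mathcal O(1).
\end{equation}

Write $u+iv=-ie^{ix}Z$. Equation~\eqref{uv} becomes $Z'=be^{-2ix}Z^*$. Since $v=j$ for $x<x_1$, we have $Z(x_1)=1+\mathcal O(1/x_1)$. On the comb,
\begin{equation}
be^{-2ix}=\left(2-\frac{3s}{p_\alpha}\right)e^{-2ix}+\mathcal O(\eta)=\frac\Gamma2+\frac{dP}{dx}+\mathcal O(\eta),
\end{equation}
where $P(x)$ is bounded and periodic. The variable $\tilde Z=Z-PZ^*/x$ therefore satisfies
\begin{equation}
\tilde Z'=\frac\Gamma2\tilde Z^*+\mathcal O(\eta)|\tilde Z| .
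\end{equation}

Without the last term, the real part of $\tilde Z$ grows as $x^{\Gamma/2}$ and the imaginary part decays. On $[x_1,x_2/x_1]$ we have $\int\eta\,d\ln x=\mathcal O(1/x_1)$. Variation of constants and Gr\"onwall's inequality then give
\begin{equation}
\tilde Z=(x/x_1)^{\Gamma/2}\,[1+\mathcal O(1/x_1)]
\end{equation}
on that interval, uniformly in $x_2$.

Fix $x_1$ large, depending only on $h$. The remaining interval $[x_2/x_1,x_2]$ changes $\rho$ by a bounded amount, since $b$ is bounded. Thus
\begin{equation}
\ln\E=\Gamma\ln x_2+\mathcal O(1)=\gamma(h)\Delta N+\mathcal O(1).
\end{equation}
Varying $x_2$ covers all large $\Delta N$. For bounded $\Delta N$ the choice $G=0$ suffices.

\section{The upper bound for unrestricted height}\label{app:uniform}

In this appendix all constants are independent of $G$ and $k$. Define
\begin{equation}
\mu=p\,\exp\left[1-p^2-3\int_0^x(1-p^2)\,d\ln x\right],\qquad L=\rho+2\ln\mu .
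\end{equation}
As $x\to\infty$, $L$ tends to $\ln\E-6\Delta N$, so we must bound $L$ from above. We have $\mu'/\mu=6sp-3p^2-3s/p$. With $S=\sin\theta$, Eq.~\eqref{polar} gives
\begin{equation}\label{L}
L'=-4\cos2\theta-6p^2+\frac{12s}p(p^2-S^2).
\end{equation}

{\it The range $x\le6$.} The variables $X=\mu u/x$ and $Y=3\mu v/x^2$ both tend to 1 as $x\to0$. They obey
\begin{equation}
X'=-a_1X-\frac{x^2}3Y,\qquad Y'=3X-a_2Y,
\end{equation}
where $a_1=3+3p^2-6sp$ and $a_2=3p^2+6s(1/p-p)$. Both coefficients are nonnegative. Since $s/p\ge s^2$, we also have $a_1+a_2\ge3+6(p-s)^2\ge3$.

Put $I=|X|+\max(|X|,|Y|)$. When $|X|\ge|Y|$, we have $I'\le2x^2|Y|/3$. When $|Y|>|X|$, we have $I'\le(3-a_1-a_2)|X|+x^2|Y|/3$. In either case $I'\le x^2I/3$ almost everywhere, so $I\le2e^{x^2/6}$. Hence $L$ is bounded above at $x=6$.

{\it The range $x\ge6$.} We add two small terms to $L$ that cancel its oscillation. For $|\theta|\le\pi/2$, let
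\begin{equation}
\Phi_1=6p^2\left[\theta-2\int_0^{S/p}\sqrt{(1-y^2)_+}\,dy\right].
\end{equation}
Because $p\le1$, this vanishes at $\theta=\pm\pi/2$ and extends periodically. Using $p^2-S^2\le p^2\cos^2\theta$, we find
\begin{equation}
\partial_\theta\Phi_1=6p^2-12|\cos\theta|\sqrt{(p^2-S^2)_+}\le6p^2-\frac{12}p(p^2-S^2)_+ .
\end{equation}
The quantities $\Phi_1$, $\partial_p\Phi_1$ and $p'$ are bounded. So is $b\sin2\theta\,\partial_\theta\Phi_1$, because $|b|\le3/p$ and $|\sin2\theta\,\partial_\theta\Phi_1|\le18p^2$. Therefore
\begin{equation}\label{P1}
(\Phi_1/x)'\le6p^2-\frac{12}p(p^2-S^2)_++\mathcal O(1/x).
\end{equation}

For the second term, let $\chi=\min(1,x|S|/4)$ and let $\langle\cdot\rangle$ denote the average over $\theta$. Define
\begin{equation}
\Phi_2=\int_0^\theta\chi\,(4\cos2\theta+\kappa)\,d\theta,\qquad
\kappa(x)=-\frac{4\langle\chi\cos2\theta\rangle}{\langle\chi\rangle}.
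\end{equation}
This choice of $\kappa$ makes $\Phi_2$ periodic. The cutoff $\chi$ differs from 1 only for $|S|<4/x\le2/3$, where $\cos2\theta>0$. It follows that $\langle\chi\rangle\ge1/2$, $|\kappa|\le4$ and $\kappa=\mathcal O(1/x)$, and that
\begin{equation}
\partial_\theta\Phi_2\le4\cos2\theta+\mathcal O(1/x),\qquad|\partial_\theta\Phi_2|\le8\chi .
\end{equation}
Both $\Phi_2$ and $x\partial_x\Phi_2$ are bounded, since $|x\partial_x\chi|\le1$. Hence
\begin{equation}
(\Phi_2/x)'=\partial_\theta\Phi_2-\frac{3s}{px}\sin2\theta\,\partial_\theta\Phi_2+\mathcal O(1/x).
\end{equation}

The middle term is at most $(12s/p)\min(S^2,4|S|/x)$. We control it with
\begin{equation}
\min(S^2,4|S|/x)\le(S^2-p^2)_++4p/x .
\end{equation}
This inequality is immediate if $|S|\le p$ or $p\le4/x$. In the remaining case it follows from $4/x<|S|+p$. Thus
\begin{equation}\label{P2}
(\Phi_2/x)'\le4\cos2\theta+\frac{12s}p(S^2-p^2)_++\mathcal O(1/x).
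\end{equation}

Adding Eqs.~\eqref{L}, \eqref{P1} and \eqref{P2} gives
\begin{equation}
\left(L+\frac{\Phi_1+\Phi_2}x\right)'\le-\frac{12(1-s)}p(p^2-S^2)_++\mathcal O(1/x).
\end{equation}
The first term on the right is nonpositive, and the second is integrable over $\ln x$. This proves $\ln\E\le6\Delta N+C_\infty$.

\section{The explicit bound}\label{app:explicit}

Let $\nu=(1-2p)/x$, so that $|\nu|\le1/x$, and define
\begin{equation}
\mathcal R=(1-s)(2+4p)+\frac{s(1-p)(6+4p)}p
=8(1-p^2)+\left(\frac43p^2+\frac43p-2\ln p\right)' .
\end{equation}
The first form shows that $\mathcal R\ge0$, and the second that $\int\mathcal R\,d\ln x=8\Delta N$. We also have
\begin{equation}\label{R}
2|b-x\nu|\le\mathcal R,\qquad6|p-s|\le\mathcal R .
\end{equation}
These inequalities hold at $s=0$ and $s=1$, and hence in between by convexity.

For $x\le4$ we use $\rho'\le2|b|\le2+\mathcal R$. Since $u^2+v^2\simeq x^2$ at small $x$,
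\begin{equation}\label{C1}
(u^2+v^2)\big|_{x=4}\le16\exp\left(\int_{x<4}\mathcal R\,d\ln x\right).
\end{equation}

For $x\ge4$, write $\nu=\tanh\sigma$ and $Q=(u^2+v^2)\cosh\sigma+2uv\sinh\sigma$. Equation~\eqref{uv} gives
\begin{equation}
Q'=\sigma'Q_1-2(b-x\nu)\cosh\sigma\,Q_2,\qquad
\sigma'=-\frac{\nu+6(p-s)/x}{1-\nu^2},
\end{equation}
where $Q_1=\partial_\sigma Q$ and $Q_2=u^2-v^2$ satisfy $Q_1^2+Q_2^2=Q^2$. Put $\Lambda=(1-x^{-2})^{-1}\le16/15$. Equation~\eqref{R} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{C2}
\frac{Q'}Q\le\frac\Lambda x+\mathcal R\sqrt{\Lambda+\frac{\Lambda^2}{x^2}}=\frac\Lambda x+\Lambda\mathcal R .
\end{equation}
At $x=4$ we have $Q\le\sqrt{5/3}\,(u^2+v^2)$, and $Q\to\E$ as $x\to\infty$. The term $\Lambda/x$ integrates to $\frac12\ln(5/3)$. Combining Eqs.~\eqref{C1} and \eqref{C2} gives $\E\le16\cdot\frac53\exp\left(\frac{16}{15}\cdot8\Delta N\right)$, which is Eq.~\eqref{explicit}.

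\end{document}
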